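# Blocking Sets as Assignments: Short Proofs for Local Redundancy in SAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** SAT solvers routinely discard clauses that have no bearing on satisfiability. A criterion for doing so is *local* if it inspects only the clauses that can be resolved with the clause in question. Kiesl, Seidl, Tompits, and Biere proved that semantic blocking is the most general local criterion and that it coincides with super-blocking. We give a short, self-contained proof of this theorem. When a blocking set is read as an assignment, the clauses that violate the blocking condition are exactly the falsified clauses of the resolution environment. The theorem then follows from a cycle of three implications of a few lines each. We also obtain the characterization by variable elimination without using quantified Boolean formulas, and we replace the separate hardness proofs for set-blocking and super-blocking by one smaller reduction.

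## Introduction

Many formulas given to a SAT solver contain clauses whose removal cannot change the answer. Solvers detect such clauses by testing sufficient conditions, called *redundancy properties*. A standard example is Kullmann's notion of a *blocked clause* [9], which underlies a widely used preprocessing technique [4]. The test for it is *local*: it involves only the clause and its *resolution environment*, that is, its possible resolution partners.

Kiesl, Seidl, Tompits, and Biere [7, 8] determined how far local tests can go. They defined *semantic blocking* in terms of assignments, and *set-blocking* and *super-blocking* in terms of tautology checks. Their main theorem says that semantic blocking and super-blocking coincide and form the most general local redundancy property. They also characterized this property by variable elimination and settled its complexity. Set-blocked clauses and their relatives have since been studied in clause learning [3], preprocessing [6], and proof complexity [12].

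In this paper, we reprove these results with less work. We first observe that super-blocking is, clause by clause, a restatement of the following condition: whatever values the other variables have, the variables of the clause can be set so that the clause and its environment become true. We then derive the main theorem from this condition. After that, we use the same condition for variable elimination and for the complexity analysis, where it shows that the original reductions need not duplicate any variables.

The theorems are those of [8], and our contribution lies in the proofs. The closest precedent for our first step is the *positive reduct* of Heule, Kiesl, Seidl, and Biere [3], which expresses set-blocking as a satisfiability problem. We assume no result from either paper. Section 6 records which ideas come from them.

## 1. Preliminaries

A *literal* is a variable $x$ or its negation $\neg x$. We write $\bar l$ for the complement of a literal $l$, and $\bar L=\{\bar l\mid l\in L\}$ for a set $L$ of literals. A *clause* is a finite set of literals, and a *formula* is a finite set of clauses. A clause with two complementary literals is a *tautology*. Formulas may contain tautologies. By $\mathit{var}(\cdot)$ we denote the set of occurring variables.

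As is customary (see, e.g., [12]), we identify an *assignment* with the set of literals it makes true. It is thus a set $\tau$ of literals without a complementary pair. It is *over* $V$ if $\mathit{var}(\tau)=V$, and *total* if it assigns every variable. It *satisfies* a clause $D$ if $D\cap\tau\neq\emptyset$ and *falsifies* $D$ if $D\subseteq\bar\tau$. If $\tau$ assigns all variables of $D$, it does exactly one of the two. A *model* of a formula is a total assignment that satisfies all of its clauses.

**Definition 1.1.** The *resolution environment* of a clause $C$ in a formula $F$ is
$$\mathit{env}_F(C)=\{D\in F\mid D\cap\bar C\neq\emptyset\}.$$
The variables of $C$ are *local*, and the other variables of $\mathit{env}_F(C)$ are *external*. A *local assignment* is an assignment over the local variables, and an *external assignment* is one over the external variables.

Throughout, $E$ abbreviates $\mathit{env}_F(C)$. Note that if $C$ is not a tautology, then $\bar C$ is a local assignment that satisfies $E$. The next three definitions are from [8].

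**Definition 1.2.** A clause $C$ is *redundant* with respect to $F$ if satisfiability of $F\setminus\{C\}$ implies satisfiability of $F\cup\{C\}$. A *redundancy property* is a set of such pairs $(F,C)$. It is *local* if membership of $(F,C)$ depends only on $C$ and $\mathit{env}_F(C)$.

**Definition 1.3.** A clause $C$ is *semantically blocked* in $F$ if every model of $E$ agrees, outside $\mathit{var}(C)$, with some model of $E\cup\{C\}$.

In [8], assignments may be partial. Starting from a partial satisfying assignment of $E$ and preserving the non-local values it defines gives the same notion, because every satisfying assignment extends to a model.

**Definition 1.4.** A set $L\subseteq C$ *blocks* $C$ in $F$ if $L\neq\emptyset$ and $(C\setminus L)\cup\bar L\cup D$ is a tautology whenever $D\in F$ and $D\cap\bar L\neq\emptyset$. If there is such a set, $C$ is *set-blocked* in $F$. Let $F|\sigma$ consist of the clauses of $F$ that $\sigma$ does not satisfy. Then $C$ is *super-blocked* in $F$ if it is set-blocked in $F|\sigma$ for every external assignment $\sigma$.

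We write $\mathsf{SEM_{BC}}$ and $\mathsf{SUP_{BC}}$ for the sets of pairs $(F,C)$ in which $C$ is semantically blocked and super-blocked, respectively.

## 2. Observations on Blocking Sets

Let $C$ be a non-tautological clause. To choose a local assignment is to decide which literals of $C$ are true. Hence $\lambda\mapsto L=\lambda\cap C$ is a bijection between the local assignments and the subsets of $C$. Under this bijection, the expression in Definition 1.4 is just the set of false local literals:
$$(C\setminus L)\cup\bar L=\bar\lambda. \tag{1}$$

**Example 2.1.** Take $C=(a\lor b)$ and $F=\{(x\lor b\lor\neg a),\,(\neg b\lor\neg x),\,(\neg b\lor a)\}$, as in [8], and let $\sigma=\{\neg x\}$. The set $\{a\}$ corresponds to $\lambda=\{a,\neg b\}$. It fails to block $C$ in $F|\sigma$ because of $(x\lor b\lor\neg a)$, which is also the only clause falsified by $\sigma\cup\lambda$. The set $\{a,b\}$ does block $C$ in $F|\sigma$, and the corresponding assignment $\{\neg x,a,b\}$ satisfies $F\cup\{C\}$.

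The same happens in general.

**Lemma 2.2.** *Let $C$ be non-tautological, $\sigma$ an external assignment, and $\lambda$ a local assignment. Then $\lambda\cap C$ blocks $C$ in $F|\sigma$ if and only if $\sigma\cup\lambda$ satisfies $E\cup\{C\}$.*

*Proof.* The set $\lambda\cap C$ is non-empty exactly when $\sigma\cup\lambda$ satisfies $C$. By (1), a clause $D\in F$ violates the remaining requirement for blocking in $F|\sigma$ exactly when

$$\text{(a) } D\cap\bar C\cap\bar\lambda\neq\emptyset,\qquad \text{(b) } D\cap\sigma=\emptyset,\qquad \text{(c) } \bar\lambda\cup D\text{ is not a tautology.}$$

Such a clause lies in $E$ by (a), and $\sigma\cup\lambda$ does not satisfy it by (b) and (c). Conversely, if $\sigma\cup\lambda$ does not satisfy $D\in E$, then $D\subseteq\bar\sigma\cup\bar\lambda$. This gives (b) and (c). It also gives (a), since $D$ contains a literal of $\bar C$, and this literal, being local, must lie in $\bar\lambda$. ∎

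Quantifying over $\sigma$ and $\lambda$, we get:

**Corollary 2.3.** *A non-tautological clause $C$ is super-blocked in $F$ if and only if*
$$\text{for every external }\sigma\text{ there is a local }\lambda\text{ such that }\sigma\cup\lambda\text{ satisfies }E\cup\{C\}. \tag{$*$}$$

## 3. The Most General Local Redundancy Property

A local property cannot distinguish formulas in which $C$ has the same environment. We therefore compare the two blocking notions with redundancy in all of these formulas.

**Theorem 3.1.** *For every formula $F$ and every clause $C$, the following are equivalent:*

(i) *$C$ is super-blocked in $F$.*

(ii) *$C$ is semantically blocked in $F$.*

(iii) *$C$ is redundant with respect to every formula $F'$ with $\mathit{env}_{F'}(C)=E$.*

*Proof.* A tautology $C$ has all three properties, since $L=C$ blocks it in any formula and every total assignment satisfies it. For any other clause, (i) is equivalent to $(*)$.

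(i) ⇒ (ii). Given a model of $E$, apply $(*)$ to its external part, and replace its local part by the resulting $\lambda$.

(ii) ⇒ (iii). Let $\tau$ be a model of $F'\setminus\{C\}$. If $\tau$ satisfies $C$, we are done. Otherwise $\bar C\subseteq\tau$, so $\tau$ satisfies $E$, and (ii) yields a model $\tau'\supseteq\tau\setminus\bar C$ of $E\cup\{C\}$. The remaining clauses of $F'$ contain no literal of $\bar C$. They are therefore satisfied by $\tau\setminus\bar C$, and hence by $\tau'$.

(iii) ⇒ (i). Given an external assignment $\sigma$, let $F'$ consist of $E$ and the unit clauses $(l)$ for $l\in\sigma$. Then $\mathit{env}_{F'}(C)=E$, and $\sigma\cup\bar C$ satisfies $F'$. By (iii), $F'\cup\{C\}$ has a model. This model contains $\sigma$, so its local part serves as $\lambda$ in $(*)$. ∎

The main theorem of Kiesl et al. [8, Theorems 3.2, 3.4, 3.6, and 4.8] is now immediate.

**Theorem 3.2.** *We have $\mathsf{SEM_{BC}}=\mathsf{SUP_{BC}}$. This set is a local redundancy property, and it contains every local redundancy property.*

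*Proof.* Both sets are described by (iii). This condition depends only on $C$ and $E$, and it implies redundancy with respect to $F$ itself. If $(F,C)$ belongs to a local redundancy property, then so does every pair $(F',C)$ with $\mathit{env}_{F'}(C)=E$, and thus (iii) holds. ∎

## 4. Semantic Blocking and Variable Elimination

Let $G$ be a formula without tautologies. To *eliminate* a variable $x$ from $G$ [2], add all non-tautological resolvents $(A\setminus\{x\})\cup(B\setminus\{\neg x\})$ of clauses $A,B\in G$ with $x\in A$ and $\neg x\in B$. Then delete all clauses that mention $x$. The result $G'$ contains no tautology and does not mention $x$.

It is well known that this operation quantifies $x$ existentially (see, e.g., [10]). We include the argument.

**Lemma 4.1.** *Let $\tau$ be a total assignment, and let $\tau_0$ and $\tau_1$ arise from it by making $x$ false and true, respectively. Then $\tau$ satisfies $G'$ if and only if $\tau_0$ or $\tau_1$ satisfies $G$.*

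*Proof.* The "if" direction holds because $G$ implies $G'$ and $G'$ does not mention $x$. For the converse, suppose that $\tau_0$ falsifies $A\in G$ and $\tau_1$ falsifies $B\in G$. If one of these clauses does not mention $x$, it lies in $G'$ and $\tau$ falsifies it. Otherwise $x\in A$ and $\neg x\in B$. Then $\tau$ falsifies their resolvent, which is therefore not a tautology and lies in $G'$. ∎

**Theorem 4.2** ([8, Theorem 5.7]). *Let $C$ be non-tautological. Obtain $E'$ from $E\cup\{C\}$ by deleting the tautologies and eliminating the local variables in any order. Then $(F,C)\in\mathsf{SEM_{BC}}$ exactly when $E'=\emptyset$.*

*Proof.* Only external variables occur in $E'$. By repeated use of Lemma 4.1, an external assignment $\sigma$ satisfies $E'$ if and only if $\sigma\cup\lambda$ satisfies $E\cup\{C\}$ for some local $\lambda$. Thus $(*)$ says that $E'$ is valid. A formula without tautologies is valid exactly when it is empty. ∎

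## 5. Complexity Analysis

As in [8], an instance is a pair $(F,C)$ with $\mathit{env}_F(C)=F$. We use two standard facts. Deciding the truth of $\forall X\exists Y.H$, for a formula $H$ in conjunctive normal form whose variables are partitioned into $X$ and $Y$, is $\Pi_2^P$-complete [11, 5]. For $X=\emptyset$, the problem is $\mathsf{NP}$-complete [1].

**Theorem 5.1** ([8, Theorems 6.2 and 6.4]). *Deciding whether $C$ is super-blocked in $F$ is $\Pi_2^P$-complete. Deciding whether it is set-blocked is $\mathsf{NP}$-complete.*

*Proof.* Both upper bounds follow from Definition 1.4, since a proposed blocking set can be checked in polynomial time.

For hardness, given $\forall X\exists Y.H$, take a new variable $u$ and put
$$C=\{u\}\cup Y,\qquad F=\{D\cup\{\neg u\}\mid D\in H\}\ \cup\ \{(u\lor\neg y)\mid y\in Y\}.$$
Then $\mathit{env}_F(C)=F$, and the external variables are those in $X$. The clause $C$ and the clauses $(u\lor\neg y)$ are together equivalent to $u$. Hence
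$$F\cup\{C\}\ \text{ is logically equivalent to }\ u\land H.$$
So $(*)$ holds if and only if $\forall X\exists Y.H$ is true. If $X=\emptyset$, the only external assignment is empty, and super-blocking is the same as set-blocking. ∎

Lemma 2.2 also handles blocking sets of bounded size. Here we keep the reduction of [8] and shorten only its verification.

**Theorem 5.2** ([8, Section 6]). *Fix $k\geq1$ and admit only blocking sets with at most $k$ literals. Then set-blocking is decidable in polynomial time, and super-blocking is $\mathrm{co}$-$\mathsf{NP}$-complete.*

*Proof.* There are polynomially many candidate sets, which gives both upper bounds. Given a formula $H=\{D_1,\dots,D_m\}$, take new variables $u_1,\dots,u_m$ and put
$$C=\{u_1,\dots,u_m\},\qquad F=\{(\neg u_i\lor\bar l)\mid 1\le i\le m,\ l\in D_i\}.$$
By Lemma 2.2, the sets that block $C$ in $F|\sigma$ are the non-empty subsets of $\{u_i\mid\sigma\text{ falsifies }D_i\}$. One of size at most $k$ exists for every external $\sigma$ if and only if $H$ is unsatisfiable. ∎

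## 6. Comparison with Earlier Proofs

Several of our ingredients occur in [8]. Condition $(*)$ is the quantified formula of their Lemma 5.5, which is introduced there after the main theorem. The repair of a model in (ii) ⇒ (iii) follows their Theorem 3.2, and the unit clauses in (iii) ⇒ (i) come from their Lemma 3.5. They also use the fact that $\bar C$ satisfies $E$. The variable $u$ and the clauses $(u\lor\neg y)$ are part of their reductions.

The positive reduct [3] is obtained from $E\cup\{C\}$ by deleting all external literals. Heule et al. show that $L$ blocks $C$ exactly when $\bar C$, with the variables of $L$ flipped, satisfies this reduct. For formulas without tautologies, Lemma 2.2 amounts to that statement applied to $F|\sigma$, so the correspondence should be credited to them. We are not aware of an earlier derivation of Theorem 3.2 from it.

The savings over [8] arise in three places.

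**The main theorem.** In [8], semantic blocking is compared separately, and in both directions, with redundancy, with super-blocking, and with $(*)$. The comparison with super-blocking constructs a flipped assignment and follows it through a case analysis on the kinds of literals in a clause. A second construction gives the converse. Here, identity (1) turns the blocking condition into an evaluation of clauses. After Lemma 2.2, a single cycle connects all four conditions and proves redundancy, maximality, and coincidence together.

**Variable elimination.** The proof in [8] passes to a quantified Boolean formula and cites a theorem on the elimination of innermost existential variables. Here $(*)$ is already available, and the one fact needed about elimination is proved in Lemma 4.1.

**Hardness.** The two reductions in [8] introduce a copy $y'$ of each $y\in Y$, rewrite $\neg y$ as $y'$, and add three clauses for each $y$. Each reduction is then verified in both directions by case analysis. Since a blocking set already encodes a full local assignment, the copies are unnecessary:

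| | Reductions in [8] | Theorem 5.1 |
|---|---|---|
| New variables | $\lvert Y\rvert+1$ | $1$ |
| Auxiliary clauses | $3\lvert Y\rvert$ | $\lvert Y\rvert$ |
| Literals of $H$ rewritten | yes | no |
| Verification | two separate proofs by cases | one logical equivalence |

## 7. Conclusion

We proved that semantic blocking and super-blocking coincide and form the most general local redundancy property, using only the definitions and the reading of blocking sets as local assignments. Under this reading, super-blocking says that every external assignment extends to a satisfying assignment of the clause and its environment. Variable elimination computes the external assignments that can be extended in this way, and one additional variable suffices to express any $\forall\exists$-formula as such an extension problem.
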